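\documentclass[10pt]{article}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[small]{titlesec}
\usepackage[small,it]{caption}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{higman}{Higman's Lemma~\cite{higman}}

\newcommand{\C}{\mathcal{C}}
\tikzset{dot/.style={circle, fill=black, inner sep=0pt, minimum size=4pt}}
\titleformat{\section}{\large\sc}{\thesection.}{1em}{}

\title{\sc A Short Proof That Finitely Defined Well-Quasi-Ordered Classes Need Not Be Labelled Well-Quasi-Ordered}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brignall, Engen, and Vatter refuted a conjecture of Korpelainen, Lozin, and Razgon with a hereditary class of permutation graphs that is well-quasi-ordered and has finitely many minimal forbidden induced subgraphs, but is not $2$-well-quasi-ordered. Their argument passes through permutation patterns and a computer search. We give a short proof by hand for the same class. Once its members are viewed as bipartite tournaments, their strong components become directed paths with all other arcs pointing backward, and this condition can be tested on six vertices at a time. We also find that the class has exactly eleven minimal forbidden induced subgraphs, which corrects the list originally given.
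\end{abstract}

\section{Well-Quasi-Order and Labels}

By a \emph{class} we mean a set of finite graphs that contains every graph isomorphic to an induced subgraph of one of its members. An \emph{embedding} is an isomorphism onto an induced subgraph. The graphs that lie outside a class, but all of whose proper induced subgraphs lie inside it, are its \emph{minimal forbidden induced subgraphs}. The class is \emph{finitely defined} if there are finitely many of these up to isomorphism.

A quasi-order is a \emph{well-quasi-order} (\emph{wqo}) if every infinite sequence $q_1,q_2,\dots$ has $q_i\le q_j$ for some $i<j$. For a class ordered by embeddability, this says that there is no infinite antichain. A class is \emph{$2$-wqo} if it remains wqo when the vertices of its members are colored black and white in all possible ways and embeddings must preserve colors. It is \emph{labelled wqo} (\emph{lwqo}) if it remains wqo whenever the vertices carry labels from a wqo and embeddings may not decrease labels. Thus lwqo implies $2$-wqo. The converse was recently proved by Duron, M\"ahlmann, and Toru\'nczyk~\cite{dmt}, building on work of Dumas and Lopez~\cite{dl}.

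Pouzet~\cite{pouzet} showed that lwqo classes are finitely defined, and it was proposed that nothing more separates lwqo from wqo.

\begin{conjecture}[Korpelainen, Lozin, and Razgon~\cite{klr}]
\label{conj}
Every finitely defined wqo class of graphs is lwqo.
\end{conjecture}

Brignall, Engen, and Vatter~\cite{bev} disproved this using Murphy's widdershins spirals~\cite{murphy}. Their class can be described directly, as in Brignall~\cite{brignall}. Let $W$ be the graph on the positive integers in which $i<j$ are adjacent precisely when
\[
	\text{$j=i+1$ and $j$ is even},
	\qquad\text{or}\qquad
	\text{$j>i+1$ and $j$ is odd}.
\]
Let $\C$ be the class of finite graphs that embed in $W$. This is the class $G_{\mathcal W}$ of \cite{bev}, where the vertices $2i-1$ and $2i$ are called $v_i$ and $u_i$.

\begin{theorem}[Brignall, Engen, and Vatter~\cite{bev}]
\label{thm-main}
The class $\C$ is a finitely defined wqo class of permutation graphs that is not $2$-wqo.
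\end{theorem}

The difficulty lies in showing that $\C$ is finitely defined. In \cite{bev} this is done by finding the thirteen minimal forbidden patterns of a permutation class, searching by computer among permutations of length up to $12$ for those of a second class, translating these into graphs by another computation, and applying the characterization of split permutation graphs. Oudrar, Pouzet, and Zaguia~\cite{opz} later treated finite definability more generally, for graphs built from periodic binary words, within their classification of minimal prime classes. The graph $W$ arises there from the alternating word.

We replace these steps by a single argument about a longest spiral, Proposition~\ref{prop-local}. The only results we quote are Higman's Lemma and the characterization of split graphs. Theorem~\ref{thm-main} is proved in Sections~\ref{sec-split}--\ref{sec-counter}, and Section~\ref{sec-list} adds the explicit list of forbidden subgraphs.

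Several ingredients come from earlier work. Our use of Higman's Lemma is a streamlined form of the ring decomposition of \cite{bev}. The colored antichain is, up to the choice of white vertices, the one in \cite{bev}, where the argument is credited to Atminas, Brignall, Lozin, and Stacho~\cite{abls}. The strong components we use are essentially the factors in Tyshkevich's canonical decomposition~\cite{tyshkevich}; see also Barrus and West~\cite{bw}. Chains of overlapping copies of $P_4$ were studied by Babel~\cite{babel}, and the idea of limiting the ways in which a vertex can extend a $P_4$ appears in Roussel, Rusu, and Thuillier~\cite{rrt}.

\section{Split Graphs and Bipartite Tournaments}
\label{sec-split}

A graph is \emph{split} if its vertex set is the disjoint union of a clique and an independent set, either of which may be empty.

\begin{theorem}[F\"oldes and Hammer~\cite{fh}]
\label{thm-split}
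A finite graph is split if and only if it has no induced $2K_2$, $C_4$, or $C_5$.
\end{theorem}

Given a split graph, we fix one such partition and call its two parts the \emph{sides}. For $k$ in the clique and $i$ in the independent set, we draw an \emph{arc} $k\to i$ if $k$ and $i$ are adjacent, and an arc $i\to k$ if they are not. The result is a bipartite tournament. An injection that \emph{preserves sides} (clique to clique, independent set to independent set) is an embedding if and only if it preserves arcs.

A nonempty set $X$ of vertices is \emph{strong} if the arcs within it form a strongly connected digraph, and a \emph{$4$-cycle} will always be a directed one. A vertex $y\notin X$ is \emph{mixed} on $X$ if it both sends an arc to $X$ and receives an arc from $X$. When $X$ is strong, $X\cup\{y\}$ is strong if and only if $y$ is mixed on $X$. We write $X\to y$ if all arcs between $X$ and $y$ point to $y$, and define $y\to X$ similarly.

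On strong sets, the choice of sides makes no difference.

\begin{proposition}
\label{prop-sides}
Let $X$ be a strong set of at least two vertices in a split graph $G$. Then every vertex of $X$ lies on a $4$-cycle within $X$, and every embedding of $G[X]$ in a split graph preserves sides, and hence arcs.
\end{proposition}
\begin{proof}
Take a shortest directed cycle $x_1\to x_2\to\cdots\to x_1$ in $X$ through a given vertex $x_1$. Its length is even and at least four. If it were longer than four, the arc between $x_1$ and $x_4$ would give a shorter cycle through $x_1$, whichever way it pointed.

A $4$-cycle $k\to i\to k'\to i'\to k$ with $k,k'$ in the clique induces the path $i\,k\,k'\,i'$ in $G$. In any split graph, both end edges of an induced $P_4$ meet the clique, which forces the middle vertices into the clique and the ends out of it. So an embedding preserves the side of every vertex on a $4$-cycle.
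\end{proof}

\section{Spirals}

The graph $W$ is split, with the odd numbers as its clique. Its arcs obey one rule: for $i<j$ of opposite parity,
\[
	i\to j\ \text{ if $j=i+1$},
	\qquad\text{and}\qquad
	j\to i\ \text{ otherwise}.
\]
Accordingly, a \emph{spiral} in a split graph is a directed path $x_1\to\cdots\to x_n$, with $n\ge1$, such that every other arc between its vertices points from the larger index to the smaller (see Figure~\ref{fig-spiral}). We also call the vertex set of such a path a spiral.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[baseline=(current bounding box.center)]
	\node[dot,label=above:$1$] (a1) at (0,1) {};
	\node[dot,label=above:$3$] (a3) at (1.2,1) {};
	\node[dot,label=above:$5$] (a5) at (2.4,1) {};
	\node[dot,label=below:$2$] (a2) at (0,0) {};
	\node[dot,label=below:$4$] (a4) at (1.2,0) {};
	\node[dot,label=below:$6$] (a6) at (2.4,0) {};
	\draw (a1)--(a3)--(a5) (a1)--(a2)--(a5)--(a6) (a3)--(a4);
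	\draw (a1) to[bend left=60] (a5);
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[>=stealth, baseline=(current bounding box.center)]
	\foreach \i in {1,...,6} {\node[dot,label=below:$\i$] (b\i) at (\i,0) {};}
	\foreach \i/\j in {1/2,2/3,3/4,4/5,5/6} {\draw[->,thick] (b\i)--(b\j);}
	\foreach \i/\j in {4/1,5/2,6/3} {\draw[->] (b\i) to[bend right=40] (b\j);}
	\draw[->] (b6) to[bend right=60] (b1);
\end{tikzpicture}
\caption{The first six vertices of $W$, with their edges (left) and their arcs (right).}
\label{fig-spiral}
\end{figure}

Any four consecutive vertices of a spiral form a $4$-cycle, so spirals with at least four vertices are strong. In the other direction, an arc never advances more than one step. By following a directed path from the first vertex of a strong set to its last, we see that
\begin{equation}
\label{eq-interval}
	\text{a finite strong subset of $W$, or of a spiral, consists of consecutive vertices.}
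\end{equation}
In particular,
\begin{equation}
\label{eq-six}
	\parbox{0.8\textwidth}{a spiral on six vertices has three on each side, and for each of its $4$-cycles it has a vertex mixed on that cycle.}
\end{equation}

The name comes from the following drawing, which also shows that $\C$ consists of permutation graphs. Let $p_j$ be the point $(j,j+2)$ rotated counterclockwise about the origin through $j$ quarter turns. If we rotate the whole picture back through $j$ quarter turns, then $p_{j-1}$ lies strictly southeast of $p_j$, and all earlier points lie strictly southwest of it. Each quarter turn changes the sign of every slope. Thus for $i<j$, the line through $p_i$ and $p_j$ has negative slope exactly when $i$ and $j$ are adjacent in $W$, and positive slope otherwise. Every finite induced subgraph of $W$ is therefore the inversion graph of a permutation.

We next show that $\C$ is wqo.

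\begin{higman}
If $\Sigma$ is wqo, then so is the set of finite words over $\Sigma$, where $a_1\cdots a_m\le b_1\cdots b_n$ means that there are indices $i_1<\cdots<i_m$ with $a_r\le b_{i_r}$ for every $r$.
\end{higman}

\begin{proposition}
\label{prop-wqo}
The class $\C$ is wqo.
\end{proposition}
\begin{proof}
Cut a finite set $A$ of positive integers into maximal runs of consecutive integers. From left to right, record for each run its length and the parity of its first element. Order these letters by length when their parities agree, leaving them incomparable otherwise. This alphabet is wqo.

If the word of $A$ lies below the word of $B$, map each run of $A$ onto an initial segment of the corresponding run of $B$. This map preserves order and parity, and two integers have consecutive images if and only if they are consecutive. It therefore embeds $W[A]$ in $W[B]$, and Higman's Lemma applies.
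\end{proof}

The heart of the proof is that spirals can be recognized locally.

\begin{proposition}
\label{prop-local}
If every strong set of at most six vertices in a finite split graph is a spiral, then every strong set is a spiral.
\end{proposition}
\begin{proof}
First, there is no $4$-cycle $Q$ with two further vertices $a$ and $b$ such that
\begin{equation}
\label{eq-detour}
	Q\to a\to b\to Q.
\end{equation}
Indeed, these six vertices would form a strong set with no vertex mixed on $Q$, contrary to \eqref{eq-six}.

Let $X$ be a strong set with at least two vertices, and let $P=x_1\cdots x_n$ be a longest spiral in $X$. Since $X$ contains a $4$-cycle, $n\ge4$ and $P$ is strong.

We claim that no $y\in X\setminus P$ is mixed on $P$. Suppose that $y$ is. If $n\le5$, then $P\cup\{y\}$ is a longer spiral by hypothesis, so $n\ge6$. Call $i$ a \emph{turn} if $y$ sends an arc to one of $x_i$ and $x_{i+2}$ and receives an arc from the other. As $y$ is mixed, there is a turn. A turn with $2\le i\le n-3$ would make $\{x_{i-1},\dots,x_{i+3},y\}$ a strong set with two vertices on one side and four on the other, contrary to \eqref{eq-six}. So the only possible turns are $1$ and $n-2$.

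If $x_1\to y\to x_3$, then also $y\to x_5$, because $3$ is not a turn. This gives
\[
	\{x_3,x_4,x_5,x_6\}\to x_1\to y\to\{x_3,x_4,x_5,x_6\},
\]
an instance of \eqref{eq-detour}. Reversing all arcs and the order of $P$ rules out $x_{n-2}\to y\to x_n$ in the same way. Hence, as we read along $P$, the arcs at $y$ never change from entering $y$ to leaving $y$. There is thus exactly one turn, and there they change from leaving to entering. If this turn is $1$ then $y\,x_1\cdots x_n$ is a spiral, and if it is $n-2$ then $x_1\cdots x_n\,y$ is a spiral. Either contradicts the choice of $P$, proving the claim.

It follows that $X\setminus P$ is the union of $A=\{a\in X\setminus P: P\to a\}$ and $B=\{b\in X\setminus P: b\to P\}$. An arc from $A$ to $B$ would give \eqref{eq-detour} with $Q=\{x_1,x_2,x_3,x_4\}$. So no arc within $X$ leaves $A$, and since $X$ is strong, $A$ is empty. Then no arc within $X$ leaves $P$, so $X=P$.
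\end{proof}

\section{The Counterexample to Conjecture~\ref{conj}}
\label{sec-counter}

We can now show that the minimal forbidden induced subgraphs of $\C$ have at most six vertices, so that $\C$ is finitely defined. The proof works for any choice of sides in (iii).

\begin{proposition}
\label{prop-finite}
The following are equivalent for a finite graph $G$.
\begin{enumerate}
\item[(i)] $G$ lies in $\C$.
\item[(ii)] Every induced subgraph of $G$ with at most six vertices lies in $\C$.
\item[(iii)] $G$ is split, and every strong set of at most six vertices is a spiral.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly (i) implies (ii). Assume (ii). All members of $\C$ are split, so $G$ is split by Theorem~\ref{thm-split}. If $X$ is strong and $2\le|X|\le6$, then $G[X]$ embeds in $W$, and the embedding preserves arcs by Proposition~\ref{prop-sides}. Its image is strong, and hence an interval by \eqref{eq-interval}. So $X$ is a spiral, giving (iii).

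Assume (iii). List the strong components of $G$ so that every arc between two components points to the earlier one. Each is a spiral by Proposition~\ref{prop-local}. Lay these spirals out in order along the positive integers, each on an interval, with a gap between successive intervals. Start a spiral at an odd number if its first vertex is in the clique, and at an even number otherwise. This map preserves sides and arcs, so it embeds $G$ in $W$.
\end{proof}

One last proposition completes the proof of Theorem~\ref{thm-main}.

\begin{proposition}
The class $\C$ is not $2$-wqo.
\end{proposition}
\begin{proof}
For $k\ge2$, let $W_k$ be the subgraph of $W$ induced by the strong set $\{1,\dots,2k\}$, with $1$ and $2k$ white and the other vertices black. By Proposition~\ref{prop-sides}, a color-preserving embedding of $W_k$ in $W_\ell$ preserves sides and arcs. It therefore sends $1$ to $1$ and $2k$ to $2\ell$, and its image is strong. By \eqref{eq-interval} the image is all of $W_\ell$, so $k=\ell$. Thus these colored graphs form an infinite antichain.
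\end{proof}

\section{The Minimal Forbidden Induced Subgraphs}
\label{sec-list}

Theorem~\ref{thm-main} does not require an explicit list, but Proposition~\ref{prop-finite} yields one quickly. The graphs involved are drawn in Figure~\ref{fig-basis}, with the names they have in \cite{bev}.

\begin{figure}[ht]
\centering
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\begin{tikzpicture}[scale=0.7]
	\draw (0,1)--(2,1)--(1,1.7)--cycle (0,1)--(0,0) (2,1)--(2,0) (1,1.7)--(1,2.5);
	\foreach \x/\y in {0/1,2/1,1/1.7,0/0,2/0,1/2.5} {\node[dot] at (\x,\y) {};}
\end{tikzpicture}
&
\begin{tikzpicture}[scale=0.7]
	\draw (0,1.5)--(2,1.5) (1,0)--(1,2.25);
	\foreach \x/\y in {0/1.5,2/1.5,1/0,1/0.75,1/1.5,1/2.25} {\node[dot] at (\x,\y) {};}
\end{tikzpicture}
&
\begin{tikzpicture}[scale=0.7]
	\draw (0,0)--(0,2) (1.5,0)--(1.5,2) (0,1)--(1.5,1);
	\foreach \x/\y in {0/0,0/1,0/2,1.5/0,1.5/1,1.5/2} {\node[dot] at (\x,\y) {};}
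\end{tikzpicture}
&
\begin{tikzpicture}[scale=0.7]
	\draw (0,0)--(1,0.75)--(2,0) (1,0.75)--(0,1.5)--(1,2.25)--(2,1.5)--cycle (0,1.5)--(2,1.5);
	\foreach \x/\y in {0/0,2/0,1/0.75,0/1.5,2/1.5,1/2.25} {\node[dot] at (\x,\y) {};}
\end{tikzpicture}
\\
net & cross & $H$ & $X_{168}$
\end{tabular}
\caption{The split minimal forbidden induced subgraphs of $\C$, up to complementation.}
\label{fig-basis}
\end{figure}

\begin{corollary}
The class $\C$ has eleven minimal forbidden induced subgraphs: $2K_2$, $C_4$, $C_5$, the four graphs of Figure~\ref{fig-basis}, and the complements of those four.
\end{corollary}
\begin{proof}
We find all strong sets $X$ of at most six vertices that are not spirals. Exchanging the roles of the two sides while keeping the arcs complements the graph, so we may work up to complementation.

Such a set contains a $4$-cycle $Q$, say $a\to b\to c\to d\to a$. A vertex mixed on $Q$ has the same arcs to and from $Q$ as some vertex of $Q$, and we call it a \emph{copy} of that vertex. The set $Q$ is a spiral. If $|X|=5$, then by symmetry the fifth vertex is a copy $a'$ of $a$, and $a\,b\,c\,d\,a'$ is a spiral. Hence $X=Q\cup\{y,z\}$ has six vertices.

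If neither $y$ nor $z$ is mixed on $Q$, then $Q\to y\to z\to Q$, after swapping their names if necessary. The arcs leaving the side of $y$ form a perfect matching, and we obtain the net.

Suppose that only $y$ is mixed on $Q$, say as a copy of $a$. Since $z$ is mixed on $Q\cup\{y\}$, it has an arc with $y$ whose direction is opposite to that of its arcs with $a$ and $c$. Then both $a$ and $z$ are mixed on the $4$-cycle $y\,b\,c\,d$, which we use in place of $Q$.

We may thus assume that $y$ and $z$ are both copies. By symmetry, $y$ is a copy of $a$, and $z$ is a copy of $a$, $c$, or $b$. The first two cases give the cross and $H$. In the third, $z\to y$ makes $y\,b\,c\,d\,a\,z$ a spiral, while $y\to z$ gives $X_{168}$.

The net, the cross, and $H$ are not spirals, by \eqref{eq-six}. Nor is $X_{168}$, as it has four $4$-cycles and a spiral on six vertices has three. By Proposition~\ref{prop-finite} and Theorem~\ref{thm-split}, a graph therefore lies in $\C$ if and only if it contains none of the eleven listed graphs. Every proper induced subgraph of a listed graph is split and has at most five vertices, so it lies in $\C$. Hence all eleven are minimal.
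\end{proof}

Proposition~4.3 of the arXiv version of \cite{bev} lists three further graphs. Two of them, the co-rising sun and the rising sun, contain $H$ and $\overline{H}$ respectively, and so are not minimal. The third, $X_{160}$, is formed from two copies of $P_4$ by joining the middle vertices of one to every vertex of the other. It is not forbidden, since it is induced in $W$ by $\{1,2,3,4,7,8,9,10\}$. The discrepancy arises because the table in the proof of that proposition omits permutations with this graph, such as $71536482$. As we have seen, the counterexample itself is unaffected.

\end{document}
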